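\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title{A short proof of the M\'ezard--Parisi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
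\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the M\'ezard--Parisi formula for the free energy of random $K$-sat and of diluted $K$-spin models with even $K$. The lower bound is proved for every permutation-invariant clause law with a finite first moment. The new ingredient is a hierarchical perturbation whose exponents alternately decrease and increase. At each decrease, an elementary convexity computation forces the sites to be asymptotically independent. The argument uses no replica expansions, Ghirlanda--Guerra identities, ultrametricity or concentration of the free energy.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The replica symmetry breaking solution that Parisi \cite{Parisi79,Parisi80} found for the Sherrington--Kirkpatrick model \cite{SK} was carried over to diluted models by M\'ezard and Parisi \cite{MP}. Their formula describes the free energy through a hierarchy of states. Every site has its own random magnetizations, generated along the hierarchy independently of the other sites.

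Franz and Leone \cite{FL} and Panchenko and Talagrand \cite{PT} adapted Guerra's interpolation \cite{Guerra} to show that the formula is an upper bound. In the other direction, the cavity method \cite{ASS,Spins} bounds the free energy from below by the same functional, evaluated on the Gibbs measure of a large system. The difficulty is to replace this measure by a hierarchy with independent sites, a property known as reproducibility. Ultrametricity of the overlap \cite{Ultra} is not enough for this, because the functional involves all multioverlaps. Panchenko \cite{rRSB} treated Gibbs measures whose overlap takes finitely many values.

Three approaches to the general case appeared in 2026. OpenAI \cite{OAI} attaches an auxiliary hierarchy to the system, develops a calculus of replica trees, and proves by induction that multioverlaps concentrate on average over the branching depths. Panchenko \cite{PanMP,PanGG} starts from the Ghirlanda--Guerra identities, ultrametricity and hierarchical exchangeability, and combines an induction on the number of replicas with a compactness argument. In \cite{PanFdS} he gives a more direct route from the Franz--De Sanctis identities, by a recursive use of ultrametricity and synchronization.

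Our aim is a proof of the formula that needs none of this machinery. As in \cite{OAI}, we perturb the system by an auxiliary hierarchy, and average its levels by a Parisi-type recursion. The difference is that the exponents in our recursion are \emph{not monotone}. They go down by a factor $\gamma>1$, up by $\gamma^2$, down by $\gamma$, and so on. Where the exponent goes down, the free energy is almost convex in the number of perturbation terms that are moved across that level. This gives independence of the sites as $N\to\infty$ \emph{at fixed depth}, so that no estimate of correlations has to be uniform in the depth. Merging the levels in pairs at the end restores monotonicity, at a cost of order $\gamma-1$.

Apart from standard facts such as the Mecke formula and the Stone--Weierstrass theorem, the only result we quote is the recursive formula for Ruelle probability cascades. Our conclusion concerns the free energy. The papers \cite{PanMP,PanFdS} also describe the asymptotic Gibbs measures, which we do not attempt.

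\paragraph{Some related work.}
The closest earlier argument is \cite{OAI}. Our general scheme is the one used there: a sublinear Poisson perturbation with hierarchical marks, the resulting change of density, and a trial built from the successive conditional laws of one spin. Such towers of measures are the order parameter of \cite{MP,PT}, and they are also the adapted distributions of Hoover and Keisler \cite{HK}. Approximate additivity of two test fields is a key step in \cite[Section~8]{PanMP}, where it is derived from the cavity equations. Auxiliary cascades of Gaussian fields are used to concentrate overlaps by Mourrat \cite{Mourrat}; see also \cite{CCM} and the references there.

Our convexity estimate can be viewed as a hierarchical relative of the pinning lemma \cite{Montanari,RT,CKPZ} and of stochastic localization \cite{Eldan}. The computation resembles those for convex entropies along Poisson semigroups \cite{Chafai,CDP}. The passage from pairs of sites to finitely many sites is familiar from \cite{BC}. To our knowledge, the use of decreasing exponents to produce independence is new.

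\section{Models and main result}\label{sec:models}

\subsection{The diluted models}
Let $K\ge2$, $\lambda>0$, $[N]=\{1,\ldots,N\}$ and $\Sigma_N=\{-1,+1\}^N$. We write $\|\cdot\|$ for the supremum norm and $\Av$ for a uniform average over spins. A clause is a random function $\theta:\{-1,+1\}^K\to\R$. We assume that
\begin{equation}\label{eq:assumption}
 \text{the law of $\theta$ is invariant under permutations of the inputs, and }\E\|\theta\|<\infty.
\end{equation}
Take independent copies $\theta_a$ of $\theta$, independent uniform indices $i_{a,j}\in[N]$ and an independent Poisson number of clauses, and set
\[
 H_N(\sigma)=\sum_{a\le\Pois(\lambda N)}\theta_a(\sigma_{i_{a,1}},\ldots,\sigma_{i_{a,K}}),
 \qquad
 F_N=\frac1N\E\log\sum_{\sigma\in\Sigma_N}e^{H_N(\sigma)}.
\]
For $\beta>0$, the two standard examples are
\begin{align}
 \theta(\sigma_1,\ldots,\sigma_K)&=\beta J\sigma_1\cdots\sigma_K
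   &&\text{(diluted $K$-spin)},\label{eq:kspin}\\
 \theta(\sigma_1,\ldots,\sigma_K)&=-\beta\prod_{j\le K}\frac{1+J_j\sigma_j}2
   &&\text{(random $K$-sat)},\label{eq:ksat}
\end{align}
where $J$ is a standard Gaussian or a symmetric sign, and the $J_j$ are independent symmetric signs. A clause is extended to $[-1,1]^K$ by requiring $e^{\theta}$ to be affine in each input.

\subsection{The M\'ezard--Parisi formula}
A \emph{trial} consists of an integer $r\ge1$, parameters $0<\zeta_0<\cdots<\zeta_{r-1}<1$ and a measurable function $h:[0,1]^r\to[-1,1]$. Let $(v_\alpha)_{\alpha\in\N^r}$ be the Ruelle probability cascade \cite{Ruelle} with these parameters, and let $\alpha|l$ be the ancestor of $\alpha$ at depth $l$. Every input site $j$ receives its own independent uniform variables $Z^j_{\alpha|l}$, one for each nonroot vertex, and the magnetizations
\[
 S_\alpha^j=h(Z^j_{\alpha|1},\ldots,Z^j_{\alpha|r}).
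\]
With $N_1\sim\Pois(\lambda K)$ and $N_2\sim\Pois(\lambda(K-1))$, define random functions of $(K-1)N_1$ and $KN_2$ inputs by
\[
 A(x)=\log\Av_{\varsigma=\pm1}\exp\sum_{a\le N_1}\theta_a(x_{a,1},\ldots,x_{a,K-1},\varsigma),
 \qquad
 B(x)=\sum_{a\le N_2}\theta_a(x_{a,1},\ldots,x_{a,K}).
\]
Let $S_\alpha=(S_\alpha^j)_j$, with one site $j$ for each input. The M\'ezard--Parisi functional is
\begin{equation}\label{eq:P}
 \cP(r,\boldsymbol\zeta,h)=\log2+\E\log\sum_\alpha v_\alpha e^{A(S_\alpha)}
       -\E\log\sum_\alpha v_\alpha e^{B(S_\alpha)},
\end{equation}
where the counts, clauses, uniform variables and weights are independent.

We need one property of the cascade \cite[Theorem 2.9]{SKbook}. Attach i.i.d.\ random vectors $Z_{\alpha|l}$ to the nonroot vertices, independently of the weights. Let $Y_r$ be a bounded measurable function of $r$ such vectors, and let $\E_{l+1}$ integrate the vector in position $l+1$. Then
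\begin{equation}\label{eq:RPC}
 \E\log\sum_\alpha v_\alpha e^{Y_r(Z_{\alpha|1},\ldots,Z_{\alpha|r})}=Y_0,
 \qquad\text{where}\quad Y_l=\frac1{\zeta_l}\log\E_{l+1}e^{\zeta_lY_{l+1}}.
\end{equation}

\begin{theorem}[M\'ezard--Parisi formula]\label{thm:MP}
For every clause law satisfying \eqref{eq:assumption},
\begin{equation}\label{eq:lower}
 \liminf_{N\to\infty}F_N\ge\inf_{r,\boldsymbol\zeta,h}\cP(r,\boldsymbol\zeta,h).
\end{equation}
For the model \eqref{eq:kspin} with even $K$, and for the model \eqref{eq:ksat} with any $K\ge2$,
\begin{equation}\label{eq:formula}
 \lim_{N\to\infty}F_N=\inf_{r,\boldsymbol\zeta,h}\cP(r,\boldsymbol\zeta,h).
\end{equation}
\end{theorem}

This is \cite[Theorem 2.1]{PanMP}, except that the exponential moments of $\|\theta\|$ assumed there are replaced by a first moment.

\paragraph{The Franz--Leone upper bound.}
For the models in \eqref{eq:formula}, it is known that
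\begin{equation}\label{eq:upper}
 F_N\le\cP(r,\boldsymbol\zeta,h)\qquad\text{for every $N$ and every trial};
\end{equation}
see \cite{FL,PT}, and \cite{Talagrand,rRSB} for odd $K$ in $K$-sat. We recall the argument in Appendix \ref{app:upper}. Our task is therefore to prove \eqref{eq:lower}.

\section{The cavity lower bound}\label{sec:cavity}

\subsection{The alternating perturbation}\label{sec:perturbation}
Fix $1<\gamma<2$ and $r\ge2$ until the last lines of the proof. Constants $c,C>0$ depend only on $\gamma$ and $r$. Put $L=2r-1$ and
\begin{equation}\label{eq:exponents}
 \zeta_l=\gamma^{l-r-1},\qquad m_{2l}=\zeta_l,\qquad m_{2l+1}=\gamma^2\zeta_l
 \qquad(0\le l\le r-1).
\end{equation}
Thus $(m_1,m_2,m_3,m_4,\ldots)=\zeta_0(\gamma^2,\gamma,\gamma^3,\gamma^2,\ldots)$. The largest exponent is $m_L=1$, and
\begin{equation}\label{eq:ratios}
 m_p/m_{p+1}=\gamma,\qquad m_{p+1}/m_{p+2}=\gamma^{-2}\qquad\text{for odd }p<L.
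\end{equation}

\paragraph{Probes.}
The perturbation consists of external fields whose values are revealed in stages. Let $\cT_L=\{0,1\}$. Recursively, let $\cT_{k-1}$ be the set of finitely supported probability measures on $\cT_k$ with rational weights. These sets are countable. Each has a \emph{null} element $o$, which is $0$ in $\cT_L$ and the point mass at the null element of $\cT_k$ in $\cT_{k-1}$.

A \emph{probe of level $k$} is a pair $a=(i,t)\in[N]\times\cT_k$. For $k<L$, to \emph{advance} the probe is to replace $t$ by an independent sample from $t$. The result is a probe of level $k+1$ at the same site. A \emph{configuration} is a finite multiset of probes of one level, and $\omega+a$ is the configuration $\omega$ with $a$ added.

For odd $p<L$, fix a probability measure on $\cT_p$ that charges every point and does not depend on $N$. Let $\mu_p$ be its product with the uniform measure on $[N]$. Put $s=\sqrt N$, and let the parameters $u_p$ be independent and uniform on $[0,s/2]$. We treat them as part of the disorder, which is averaged by $\E$.

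Given these parameters, define a Markov chain $\omega_0=\emptyset,\omega_1,\ldots,\omega_L$, where $\omega_k$ is a configuration of level $k$. For odd $p<L$:
\begin{itemize}
\item in step $p$, advance all probes, and then add a Poisson process of intensity $u_p\mu_p$;
\item in step $p+1$, add a Poisson process of intensity $(s-u_p)\mu_p$, and then advance all probes.
\end{itemize}
In step $L$, advance all probes and draw $\sigma$ uniformly from $\Sigma_N$. We regard $\sigma$ as part of $\omega_L$. Let $P_k$ be the transition kernel of step $k$.

For any function $H:\Sigma_N\to\R$, define functions $X_k$ of $\omega_k$ by
\begin{equation}\label{eq:X}
 X_L=H(\sigma)+\sum_{(i,t)\in\omega_L}t\sigma_i,\qquad
 X_{k-1}=\frac1{m_k}\log P_ke^{m_kX_k},
\end{equation}
and let $\Psi_N(H)=X_0(\emptyset)$. This is the perturbed free energy.

\begin{lemma}[Stability]\label{lem:stability}
The following hold for arbitrary finite intensities in the above construction.
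\begin{enumerate}
\item[(a)] Adding a probe to $\omega_k$ changes $X_k$ by at most $1$. Adding a function $f$ to $H$ changes $X_k$ by at most $\|f\|$.
\item[(b)] Changing one intensity by a signed measure of total variation $d$ changes $\Psi_N(H)$ by at most $2d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each step of \eqref{eq:X} is monotone and commutes with the addition of constants, so it is a contraction in the supremum norm. An added probe is advanced independently of everything else and contributes at most $1$ to $X_L$ in absolute value. Backward induction gives (a). It also shows that $X_k$ is finite, since Poisson variables have all exponential moments.

For (b), compare both intensities with their minimum. We may then assume that an independent Poisson process with $n\sim\Pois(d)$ points is added in step $k$. By (a), this multiplies $P_ke^{m_kX_k}$ by a factor between $\E e^{-m_kn}\ge e^{-m_kd}$ and $\E e^{m_kn}\le e^{2m_kd}$, where we used $m_k\le1$. So $X_{k-1}$, and hence $X_0$, changes by at most $2d$.
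\end{proof}

\subsection{The change of density}
Fix $H$ and the parameters $u_p$. The \emph{tilted chain} is the Markov chain whose $k$th kernel has density $e^{m_k(X_k-X_{k-1})}$ with respect to $P_k$. We denote its expectation by $\la\,\cdot\,\ra$. The conditional expectation, variance and covariance given $\omega_0,\ldots,\omega_k$ are denoted by $\la\,\cdot\,\ra_k$, $\Var_k$ and $\Cov_k$. Put
\[
 T_k^mY=\frac1m\log\la e^{mY}\ra_k.
\]
If $X_k^f$ is the sequence \eqref{eq:X} for $H+f$, then $X^f_{k-1}-X_{k-1}=T_{k-1}^{m_k}(X_k^f-X_k)$. Therefore
\begin{equation}\label{eq:insertion}
 \Psi_N(H+f)-\Psi_N(H)=T_0^{m_1}T_1^{m_2}\cdots T_{L-1}^{m_L}f(\sigma).
\end{equation}

The effects of adding one or two probes of level $k\ge1$ are measured by
\[
 W_k(a)=e^{m_k(X_k(\omega_k+a)-X_k(\omega_k))},\qquad
 W_k(a,b)=e^{m_k(X_k(\omega_k+a+b)-X_k(\omega_k))}.
\]
Both lie in $[e^{-2},e^2]$, and null probes have no effect. Let $\bE$ average over independent advances $a',b'$ of $a,b$. The computation that gave \eqref{eq:insertion} also gives
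\begin{equation}\label{eq:W}
 W_{k-1}(a)=\bigl(\bE\la W_k(a')\ra_{k-1}\bigr)^{m_{k-1}/m_k},\qquad
 W_{k-1}(a,b)=\bigl(\bE\la W_k(a',b')\ra_{k-1}\bigr)^{m_{k-1}/m_k}.
\end{equation}

\subsection{The cavity increment}
For a function $f$ of $n$ spins, write $f_I(\sigma)=f(\sigma_{i_1},\ldots,\sigma_{i_n})$. Here and below, $I=(i_1,\ldots,i_n)$ is uniform on $[N]^n$, independent of everything else, and averaged by $\E$. For $N\ge K$, let $H_N'$ be defined like $H_N$, but with $\Pois(\lambda(N-K+1))$ clauses, independently of $A$ and $B$. The next bound is the Aizenman--Sims--Starr scheme \cite{ASS} in its diluted form \cite{Spins}.

\begin{proposition}[Cavity lower bound]\label{prop:cavity}
We have
\[
 \liminf_{N\to\infty}F_N\ge\log2+\liminf_{N\to\infty}
   \E\bigl[\Psi_N(H_N'+A_I)-\Psi_N(H_N'+B_I)\bigr].
\]
\end{proposition}
\begin{proof}
With zero intensities, $\Psi_N(H)=\log\Av e^H$. So Lemma \ref{lem:stability}(b) gives $NF_N=N\log2+\E\Psi_N(H_N)+O(\sqrt N)$. By telescoping,
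\[
 \liminf_{N\to\infty}F_N\ge\log2+\liminf_{N\to\infty}\bigl[\E\Psi_{N+1}(H_{N+1})-\E\Psi_N(H_N)\bigr].
\]
In the second term, $H_N$ has the law of $H_N'+B_I$.

In the first term, use the same ratios $u_p/s$ for both sizes. The intensities for $N$ and $N+1$ then differ by $O(N^{-1/2})$ in total variation, so we may use those for $N$ at a cost $O(N^{-1/2})$. Now no probe sits at site $N+1$. Since $m_L=1$, the spin $\sigma_{N+1}$ can be averaged first, and
\[
 \E\Psi_{N+1}(H_{N+1})=\E\Psi_N\bigl(\log\Av_{\sigma_{N+1}}e^{H_{N+1}}\bigr)+O(N^{-1/2}).
\]
Split the clauses of $H_{N+1}$ according to whether the index $N+1$ occurs in them zero times, once, or more than once. The three groups are independent, and their sizes are Poisson with means $\lambda(N-K+1)+O(1/N)$, $\lambda K+O(1/N)$ and $O(1/N)$. By Lemma \ref{lem:stability}(a) and $\E\|\theta\|<\infty$, dropping the $O(1/N)$ terms from these means costs $O(1/N)$. By the symmetry in \eqref{eq:assumption}, we may put $\sigma_{N+1}$ in the last position of every clause of the second group. The argument of $\Psi_N$ then has the law of $H_N'+A_I$.
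\end{proof}

\section{M\'ezard--Parisi reproducibility}\label{sec:reproducibility}

\subsection{Nested laws and their trial}
Let $\cM_L=\{-1,+1\}$, and let $\cM_{k-1}$ be the space of probability measures on $\cM_k$ with the weak topology. All these spaces are compact and metrizable. For each site $i$, define the \emph{nested laws} $\eta_k^i\in\cM_k$ by
\[
 \eta_L^i=\sigma_i,\qquad
 \eta_{k-1}^i=\text{the conditional law of $\eta_k^i$ given $\omega_{k-1}$, under the tilted chain}.
\]
Thus $\eta_k^i$ is a function of $\omega_k$. We write $\eta_k^I=(\eta_k^{i_1},\ldots,\eta_k^{i_n})$.

The trial will use only the odd levels. For odd $p<L$ and $\eta\in\cM_p$, let $\bar\eta=\int\eta'\,\eta(d\eta')$. This is a probability measure on $\cM_{p+2}$ that depends continuously on $\eta$. By the Markov property, $\bar\eta_p^i$ is the conditional law of $\eta_{p+2}^i$ given $\omega_0,\ldots,\omega_p$.

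Let $\rho$ be a probability measure on $\cM_1$. Consider the Markov chain with values in $\cM_1,\cM_3,\ldots,\cM_L$ that starts with a sample from $\rho$ and moves from $\eta$ to a sample from $\bar\eta$. Its $r$ samples can be generated successively from $r$ independent uniform variables. Its final value is then a measurable function $h_\rho:[0,1]^r\to\{-1,+1\}$. With the parameters \eqref{eq:exponents}, this defines a trial $(r,\boldsymbol\zeta,h_\rho)$.

For $f:\{-1,+1\}^n\to\R$, define continuous functions $\Phi_p$ on $\cM_p^n$ by $\Phi_L=f$ and
\begin{equation}\label{eq:Phi}
 \Phi_{2l-1}(\eta^1,\ldots,\eta^n)
   =\frac1{\zeta_l}\log\int e^{\zeta_l\Phi_{2l+1}}\,d(\bar\eta^1\otimes\cdots\otimes\bar\eta^n),
 \qquad1\le l\le r-1,
\end{equation}
and put
\[
 \cQ(\rho,f)=\frac1{\zeta_0}\log\int e^{\zeta_0\Phi_1}\,d\rho^{\otimes n}.
\]
These formulas are the recursion \eqref{eq:RPC} for $n$ independent copies of the above chain. Hence $\cQ(\rho,f)=\E\log\sum_\alpha v_\alpha e^{f(S_\alpha)}$ for the trial $h_\rho$, and, for every deterministic $\rho$,
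\begin{equation}\label{eq:trial}
 \log2+\E\cQ(\rho,A)-\E\cQ(\rho,B)=\cP(r,\boldsymbol\zeta,h_\rho)\ge\inf\cP.
\end{equation}

\subsection{The reproducibility theorem}
Let $\rho_N=N^{-1}\sum_{i\le N}\delta_{\eta_1^i}$. This measure depends on $H$, the parameters $u_p$ and $\omega_1$. Define
\[
 \operatorname{err}(x)=2(\gamma^2-1)x+\min(\gamma^{1-r}x^2,4x).
\]

\begin{theorem}[Approximate reproducibility]\label{thm:main}
For every $n$ and every $f:\{-1,+1\}^n\to\R$,
\[
 \limsup_{N\to\infty}\ \sup_{H:\Sigma_N\to\R}
 \Bigl|\E\bigl[\Psi_N(H+f_I)-\Psi_N(H)\bigr]-\E\la\cQ(\rho_N,f)\ra\Bigr|
 \le\operatorname{err}(\|f\|).
\]
\end{theorem}

In the proof of this theorem $H$ is an arbitrary deterministic function, and all limits $N\to\infty$ are uniform in $H$.

\section{Outline of the proof}\label{sec:outline}

Increasing $u_p$ moves probes from step $p+1$ to step $p$, where the exponent is larger. The first derivative of $\Psi_N(H)$ in $u_p$ is bounded. Up to an error $O(1/s)$, the second derivative is a sum of nonnegative terms. One of them measures how far two probes are from acting additively on $X_p$. Since $u_p$ ranges over a long interval, this term is small on average. This is the content of Section \ref{sec:additivity}. If the exponent increased at this level, the term would have the wrong sign.

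In Section \ref{sec:independence} we turn additivity into independence. The effect of a probe at site $i$ is a fixed function of the nested law at $i$. Because the ratios \eqref{eq:ratios} are not integers, these functions span a dense space. Additivity at two consecutive odd levels shows that each of them is asymptotically uncorrelated across sites.

Section \ref{sec:conclusion} merges the levels in pairs and identifies \eqref{eq:insertion} with the recursion \eqref{eq:Phi}.

\section{Additivity of two probes}\label{sec:additivity}

Define
\[
 \Delta_k(a,b)=W_k(a,b)-W_k(a)W_k(b).
\]
By \eqref{eq:X}, $\Delta_L=0$.

\begin{proposition}[Additivity at the odd levels]\label{prop:additivity}
For every odd $p<L$ and every $H$,
\[
 \E\Bigl\la\iint\Delta_p(a,b)^2\,\mu_p(da)\mu_p(db)\Bigr\ra\le\frac C{\sqrt N}.
\]
\end{proposition}
\begin{proof}
Write $u=u_p$ and $\mu=\mu_p$, and fix the other parameters. Let $\Pi$ and $\Pi'$ be the Poisson processes of steps $p$ and $p+1$, with intensities $u\mu$ and $(s-u)\mu$. In this proof $\bE$ denotes expectation for the untilted chain. For a configuration $\omega$ of level $p$,
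\begin{equation}\label{eq:V}
 V(\omega):=e^{m_{p+1}X_p(\omega)}=\bE\,V^*(\omega+\Pi'),
\end{equation}
where $V^*$ is the average of $e^{m_{p+1}X_{p+1}}$ over an advance of its argument. The function $V^*$ does not depend on $u$. Fix $\omega_{p-1}$ and let $\omega^\circ$ be its advance. Since $m_p=\gamma m_{p+1}$,
\[
 G(u):=e^{m_pX_{p-1}(\omega_{p-1})}=\bE\,V(\omega_p)^\gamma,\qquad\omega_p=\omega^\circ+\Pi.
\]
Write $V$, $V_a$, $V_{ab}$ for the values of $V$ at $\omega_p$, $\omega_p+a$, $\omega_p+a+b$. Put
\[
 x_a=\frac{V_a}V,\qquad z_{ab}=\frac{V_{ab}V}{V_aV_b},\qquad
 \phi(x)=x^\gamma-1-\gamma(x-1).
\]
By Lemma \ref{lem:stability}(a), $x_a$ and $z_{ab}$ lie in $[e^{-2},e^2]$. Since $\gamma>1$, we have $\phi(z)\ge c(z-1)^2$ on this interval. Also $\Delta_p(a,b)=(x_ax_b)^\gamma(z_{ab}^\gamma-1)$, so
\begin{equation}\label{eq:phibound}
 (x_ax_b)^\gamma\phi(z_{ab})\ge c\,\Delta_p(a,b)^2.
\end{equation}

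\emph{Two derivatives.}
We use the rule $\frac d{du}\bE F(\Pi)=\bE\int[F(\Pi+b)-F(\Pi)]\,\mu(db)$. It follows by differentiating the Poisson series, and applies because all our functions grow at most exponentially in the number of probes. By \eqref{eq:V}, at a fixed configuration,
\[
 \partial_uV=-\int(V_b-V)\,\mu(db),\qquad\partial_uV_a=-\int(V_{ab}-V_a)\,\mu(db).
\]
Hence, for a power-type function $\Gamma$ such as the two used below,
\begin{equation}\label{eq:rule}
 \frac d{du}\bE\,\Gamma(V,V_a)=\bE\int\bigl[\Gamma(V_b,V_{ab})-\Gamma(V,V_a)
   -\nabla\Gamma(V,V_a)\cdot(V_b-V,V_{ab}-V_a)\bigr]\mu(db).
\end{equation}
The choice $\Gamma(v,w)=v^\gamma$ gives $G'=\bE\,V^\gamma\int\phi(x_a)\,\mu(da)$. To differentiate again, take $\Gamma(v,w)=v^\gamma\phi(w/v)$. With $(x,y,z)=(x_a,x_b,z_{ab})$, the bracket in \eqref{eq:rule} is $V^\gamma$ times
\begin{align*}
 &y^\gamma\phi(xz)-\phi(x)-\bigl(\gamma\phi(x)-x\phi'(x)\bigr)(y-1)-\phi'(x)(xyz-x)\\
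 &\qquad=\phi(x)\phi(y)+(xy)^\gamma\phi(z)+\gamma^{-1}\phi'(x)\phi'(y)\,xy(z-1).
\end{align*}
The equality follows from the identities $\phi(xz)=\phi(x)+x^\gamma\phi(z)+x\phi'(x)(z-1)$ and $y^\gamma-y=\gamma^{-1}y\phi'(y)$.

Now $V^\gamma/G$ is the density of step $p$ of the tilted chain, and $m_pX_{p-1}=\log G$. Therefore
\begin{align}
 m_p\partial_uX_{p-1}&=\Bigl\la\int\phi(x_a)\,d\mu\Bigr\ra_{p-1},\label{eq:first}\\
 m_p\partial_u^2X_{p-1}&=\Var_{p-1}\Bigl(\int\phi(x_a)\,d\mu\Bigr)
   +\Bigl\la\iint(x_ax_b)^\gamma\phi(z_{ab})\,d\mu\,d\mu+\frac R\gamma\Bigr\ra_{p-1},
   \label{eq:second}
\end{align}
where
\[
 R=\iint\phi'(x_a)\phi'(x_b)\,x_ax_b(z_{ab}-1)\,\mu(da)\mu(db).
\]

\emph{The term $R$ is almost a variance.}
Fix $\omega_p$ and give $\Pi'$ the density $V^*(\omega_p+\Pi')/V(\omega_p)$ with respect to its Poisson law. By \eqref{eq:V} and the Mecke formula for one and two points \cite[Chapter 4]{LP}, the sum $\sum_{a\in\Pi'}\phi'(x_a)$ then has mean $(s-u)\int\phi'(x_a)x_a\,d\mu$ and second moment
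\[
 (s-u)^2\iint\phi'(x_a)\phi'(x_b)\,x_ax_bz_{ab}\,d\mu\,d\mu+(s-u)\int\phi'(x_a)^2x_a\,d\mu.
\]
Its variance is $(s-u)^2R+(s-u)\int\phi'(x_a)^2x_a\,d\mu$. This is nonnegative and $s-u\ge s/2$, so $R\ge-C/s$. By \eqref{eq:phibound}, \eqref{eq:first} and \eqref{eq:second},
\[
 |\partial_uX_{p-1}|\le C,\qquad
 \partial_u^2X_{p-1}\ge c\Bigl\la\iint\Delta_p^2\,d\mu\,d\mu\Bigr\ra_{p-1}-\frac Cs.
\]

\emph{Returning to level zero.}
For $k<p$ the kernel $P_k$ does not depend on $u$. The derivatives \eqref{eq:first} and \eqref{eq:second} are bounded uniformly in $\omega_{p-1}$, so we may differentiate \eqref{eq:X}:
\[
 \partial_uX_{k-1}=\la\partial_uX_k\ra_{k-1},\qquad
 \partial_u^2X_{k-1}=\la\partial_u^2X_k\ra_{k-1}+m_k\Var_{k-1}(\partial_uX_k).
\]
Thus $|\partial_uX_0|\le C$ and $\partial_u^2X_0\ge c\la\iint\Delta_p^2\,d\mu\,d\mu\ra-C/s$. Integration gives
\[
 \int_0^{s/2}\Bigl\la\iint\Delta_p^2\,d\mu\,d\mu\Bigr\ra\,du\le C.
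\]
Dividing by $s/2$ and averaging over the other parameters proves the proposition.
\end{proof}

Every $t\in\cT_p$ has a fixed positive probability under $\mu_p$. Consequently, for every odd $p\le L$ and every $t\in\cT_p$,
\begin{equation}\label{eq:fixedtype}
 \frac1{N^2}\sum_{i,j\le N}\E\bigl\la\bigl|\Delta_p\bigl((i,t),(j,t)\bigr)\bigr|\bigr\ra\longrightarrow0.
\end{equation}

\section{From additivity to independence}\label{sec:independence}

\subsection{Probes determine the nested laws}
For $1\le k\le L$ and $t\in\cT_k$, define a positive function $w_t\in C(\cM_k)$ as follows. At level $L$, let $w_t(\varsigma)=e^{t\varsigma}$. For $t\in\cT_{k-1}$ and $\eta\in\cM_{k-1}$, let
\[
 w_t(\eta)=\Bigl(\iint w_{t'}(\eta')\,t(dt')\,\eta(d\eta')\Bigr)^{m_{k-1}/m_k}.
\]
These functions do not depend on $N$ or $H$. By \eqref{eq:W} and backward induction,
\begin{equation}\label{eq:Ww}
 W_k\bigl((i,t)\bigr)=w_t(\eta_k^i).
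\end{equation}

\begin{lemma}[Density]\label{lem:density}
For $1\le k\le L$, the linear span of $\{w_t:t\in\cT_k\}$ is dense in $C(\cM_k)$.
\end{lemma}
\begin{proof}
For $k=L$, the functions $1$ and $e^\varsigma$ span $C(\{-1,+1\})$. Assume the claim at a level $k\ge2$, and let $\mathcal V$ be the closed span at level $k-1$. By \eqref{eq:ratios}, $\chi=m_{k-1}/m_k$ is not an integer. For $t\in\cT_k$, put $\ell_t(\eta)=\int w_t\,d\eta-1$.

Take $t_1,\ldots,t_n\in\cT_k$, possibly with repetitions, and small rational $\eps_j\ge0$. The element $\sum_j\eps_j\delta_{t_j}+(1-\sum_j\eps_j)\delta_o$ of $\cT_{k-1}$ shows that
\[
 (1+\eps_1\ell_{t_1}+\cdots+\eps_n\ell_{t_n})^\chi\in\mathcal V.
\]
The mixed difference quotients in $\eps_1,\ldots,\eps_n$ at zero converge uniformly to
\[
 \chi(\chi-1)\cdots(\chi-n+1)\,\ell_{t_1}\cdots\ell_{t_n},
\]
and the coefficient is not zero. So $\mathcal V$ contains the constants and the algebra generated by the functions $\ell_t$. By the induction hypothesis, these functions separate the points of $\cM_{k-1}$. The Stone--Weierstrass theorem gives $\mathcal V=C(\cM_{k-1})$.
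\end{proof}

\subsection{Independence of the sites}
Fix an odd $p<L$. For $g\in C(\cM_{p+2})$, define
\[
 D_N(g)=\sup_H\,\E\Bigl\la\max_{e\in\{-1,+1\}^N}
   \Var_p\Bigl(\frac1N\sum_{i\le N}e_i\,g(\eta_{p+2}^i)\Bigr)^{1/2}\Bigr\ra.
\]

\begin{lemma}[Decorrelation]\label{lem:decorrelation}
For every $g\in C(\cM_{p+2})$, we have $D_N(g)\to0$.
\end{lemma}
\begin{proof}
The map $D_N$ is a seminorm that vanishes on constants, and $D_N(g)\le\|g\|$. By Lemma \ref{lem:density}, it is enough to consider $g=w_t-1$ with $t\in\cT_{p+2}$. Put
\[
 g_i=g(\eta_{p+2}^i),\qquad\bar g_i=\la g_i\ra_{p+1},\qquad
 d_{ij}=\Delta_{p+2}\bigl((i,t),(j,t)\bigr),\qquad\kappa=\gamma^{-2}.
\]
Fix a rational $\eps\in(0,1)$. Let $t_\eps\in\cT_p$ be the point mass at $\eps\delta_t+(1-\eps)\delta_o\in\cT_{p+1}$, and let $a_i=(i,t_\eps)$. After two advances, $a_i$ becomes $(i,t)$ with probability $\eps$ and is null otherwise. By \eqref{eq:Ww} and two applications of \eqref{eq:W},
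\begin{align*}
 W_p(a_i)^{1/\gamma}&=\bigl\la(1+\eps\bar g_i)^\kappa\bigr\ra_p,\\
 W_p(a_i,a_j)^{1/\gamma}
   &=\Bigl\la\bigl(1+\eps(\bar g_i+\bar g_j)+\eps^2\la g_ig_j+d_{ij}\ra_{p+1}\bigr)^\kappa\Bigr\ra_p.
\end{align*}
The variables $g_i$ and $d_{ij}$ are bounded by an absolute constant, and the expressions raised to the power $\kappa$ lie in $[e^{-2},e^2]$. Taylor's formula therefore gives
\[
 W_p(a_i,a_j)^{1/\gamma}-\bigl(W_p(a_i)W_p(a_j)\bigr)^{1/\gamma}
   =\kappa\eps^2\bigl(Q_{ij}+\la d_{ij}\ra_p\bigr)+O(\eps^3),
\]
with a uniform remainder, where
\[
 Q_{ij}=\la g_ig_j\ra_p-(1-\kappa)\la\bar g_i\bar g_j\ra_p-\kappa\la g_i\ra_p\la g_j\ra_p.
\]
It follows that
\[
 |Q_{ij}|\le C\bigl(\eps^{-2}|\Delta_p(a_i,a_j)|+\la|d_{ij}|\ra_p+\eps\bigr).
\]
Average over $i,j$ and apply \eqref{eq:fixedtype} at the levels $p$ and $p+2$. Letting $N\to\infty$ and then $\eps\downarrow0$, we obtain $N^{-2}\sum_{i,j}\E\la|Q_{ij}|\ra\to0$, uniformly in $H$.

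Finally, let $Y=N^{-1}\sum_ie_ig_i$ for some signs $e_i$. Since $\kappa<1$, Jensen's inequality gives
\[
 \frac1{N^2}\sum_{i,j}|Q_{ij}|\ge\frac1{N^2}\sum_{i,j}e_ie_jQ_{ij}
  =\la Y^2\ra_p-(1-\kappa)\bigl\la\la Y\ra_{p+1}^2\bigr\ra_p-\kappa\la Y\ra_p^2
  \ge\kappa\Var_p(Y).
\]
The left side does not depend on the signs, so $D_N(g)\to0$.
\end{proof}

\begin{proposition}[Independence between odd levels]\label{prop:independence}
For every $n$ and every $F\in C(\cM_{p+2}^n)$, uniformly in $H$,
\[
 \E\Bigl\la\Bigl|\la F(\eta_{p+2}^I)\ra_p
     -\int F\,d(\bar\eta_p^{i_1}\otimes\cdots\otimes\bar\eta_p^{i_n})\Bigr|\Bigr\ra\longrightarrow0.
\]
\end{proposition}
\begin{proof}
By the Stone--Weierstrass theorem, we may assume that $F=g_1\otimes\cdots\otimes g_n$ with $\|g_j\|\le1$. By telescoping, the absolute value is then at most
\[
 \sum_{j\le n}\bigl|\Cov_p\bigl(g_j(\eta_{p+2}^{i_j}),G_j\bigr)\bigr|,
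 \qquad G_j=\prod_{j'<j}g_{j'}(\eta_{p+2}^{i_{j'}}).
\]
The variable $G_j$ does not depend on $i_j$, and $|G_j|\le1$. Given $\omega_p$ and the other indices, let $e_i$ be the sign of $\Cov_p(g_j(\eta_{p+2}^i),G_j)$. The average of the $j$th term over $i_j$ is
\[
 \Cov_p\Bigl(\frac1N\sum_ie_i\,g_j(\eta_{p+2}^i),\,G_j\Bigr)
 \le\Var_p\Bigl(\frac1N\sum_ie_i\,g_j(\eta_{p+2}^i)\Bigr)^{1/2}.
\]
So the whole expression is at most $\sum_jD_N(g_j)$, which tends to zero by Lemma \ref{lem:decorrelation}.
\end{proof}

\section{Proof of the M\'ezard--Parisi lower bound}\label{sec:conclusion}

The operator $T_k^m$ is monotone in its argument and a contraction in the supremum norm. It is nondecreasing in $m$ by Jensen's inequality, and
\begin{equation}\label{eq:Trules}
 T_k^mT_{k+1}^m=T_k^m,\qquad T_k^{\gamma^2m}Y=\gamma^{-2}T_k^m(\gamma^2Y).
\end{equation}
For any random variable $Y$ with $|Y|\le x$, Jensen's inequality and Hoeffding's lemma give
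\begin{equation}\label{eq:hoeffding}
 0\le\frac1m\log\E e^{mY}-\E Y\le\min\Bigl(\frac{mx^2}2,\,2x\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $x=\|f\|$. By \eqref{eq:insertion},
\[
 \Psi_N(H+f_I)-\Psi_N(H)=T_0^{m_1}Y,\qquad Y=T_1^{m_2}\cdots T_{L-1}^{m_L}f_I.
\]

\emph{1. Merge the levels in pairs.}
Define $Y_L(f)=f_I(\sigma)$ and $Y_{2l-1}(f)=T_{2l-1}^{\zeta_l}Y_{2l+1}(f)$ for $1\le l\le r-1$. The exponents $m_{2l}$ and $m_{2l+1}$ are $\zeta_l$ and $\gamma^2\zeta_l$. Replace both by the smaller value, and then both by the larger value. By \eqref{eq:Trules},
\[
 Y_1(f)\le Y\le\gamma^{-2}Y_1(\gamma^2f).
\]
Since $|Y_1(f)|\le x$ and $|Y_1(\gamma^2f)-Y_1(f)|\le(\gamma^2-1)x$, we obtain
\begin{equation}\label{eq:merge}
 |Y-Y_1(f)|\le2(\gamma^2-1)x.
\end{equation}

\emph{2. Make the sites independent.}
We claim that, for every odd $p\le L$, uniformly in $H$,
\begin{equation}\label{eq:product}
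 \E\bigl\la|Y_p(f)-\Phi_p(\eta_p^I)|\bigr\ra\longrightarrow0.
\end{equation}
For $p=L$ the two variables are equal. Let $p=2l-1<L$ and assume the claim for $p+2$. Then
\[
 e^{\zeta_lY_p(f)}=\bigl\la e^{\zeta_lY_{p+2}(f)}\bigr\ra_p
   \approx\bigl\la e^{\zeta_l\Phi_{p+2}(\eta_{p+2}^I)}\bigr\ra_p
   \approx e^{\zeta_l\Phi_p(\eta_p^I)},
\]
where $\approx$ means that the difference tends to zero in the norm $\E\la|\cdot|\ra$. The first approximation is the induction hypothesis. The second is Proposition \ref{prop:independence} with $F=e^{\zeta_l\Phi_{p+2}}$, together with \eqref{eq:Phi}. All the variables $Y_p(f)$ and $\Phi_p$ lie in $[-x,x]$, so the exponential and the logarithm are Lipschitz on the relevant ranges. This proves \eqref{eq:product}.

\emph{3. Treat the first level.}
The average of $\Phi_1(\eta_1^I)$ over $I$ is exactly $\int\Phi_1\,d\rho_N^{\otimes n}$. Since $\zeta_0<m_1=\gamma^{1-r}$, two applications of \eqref{eq:hoeffding} give
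\[
 \bigl|T_0^{m_1}Y-\la Y\ra\bigr|+\Bigl|\cQ(\rho_N,f)-\int\Phi_1\,d\rho_N^{\otimes n}\Bigr|
   \le\min(\gamma^{1-r}x^2,4x).
\]
Together with \eqref{eq:merge} and \eqref{eq:product} for $p=1$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
Condition on $H_N'$, $A$ and $B$, and apply Theorem \ref{thm:main} with $H=H_N'$, first to $f=A$ and then to $f=B$. The difference in that theorem is at most $2\|f\|$. The norms $\|A\|$ and $\|B\|$ are integrable, since each is bounded by a Poisson sum of clause norms. By the reverse Fatou lemma and Proposition \ref{prop:cavity},
\[
 \liminf_{N\to\infty}F_N\ge\liminf_{N\to\infty}
   \E\bigl\la\log2+\cQ(\rho_N,A)-\cQ(\rho_N,B)\bigr\ra
   -\E\operatorname{err}(\|A\|)-\E\operatorname{err}(\|B\|).
\]
The same measure $\rho_N$ appears in both terms. Its law is determined by $H_N'$ and the parameters $u_p$, so it is independent of $A$ and $B$. Averaging $A$ and $B$ first and using \eqref{eq:trial}, we get
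\[
 \liminf_{N\to\infty}F_N\ge\inf\cP-\E\operatorname{err}(\|A\|)-\E\operatorname{err}(\|B\|).
\]
Let $r\to\infty$ and then $\gamma\downarrow1$. The two error terms vanish by dominated convergence, which proves \eqref{eq:lower}. Together with \eqref{eq:upper}, this gives \eqref{eq:formula}.
\end{proof}

\appendix
\section{The Franz--Leone bound}\label{app:upper}

For completeness, here is the interpolation proof of \eqref{eq:upper} from \cite{FL,PT}. Fix a trial and $t\in[0,1]$. Let $H_t(\sigma,\alpha)$ be the sum of three independent families of clauses:
\begin{itemize}
\item $\Pois(\lambda Nt)$ clauses whose inputs are spins at uniform sites;
\item $\Pois(\lambda KN(1-t))$ clauses whose last input is a spin at a uniform site, and whose other inputs are fresh independent copies of $S_\alpha^j$;
\item $\Pois(\lambda(K-1)Nt)$ clauses whose inputs are all fresh independent copies of $S_\alpha^j$.
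\end{itemize}
Put $\varphi(t)=N^{-1}\E\log\sum_{\sigma,\alpha}v_\alpha e^{H_t(\sigma,\alpha)}$. The recursion \eqref{eq:RPC} is additive over functions of independent variables. Hence $\varphi(0)-\varphi(1)=\cP(r,\boldsymbol\zeta,h)-F_N$, and it is enough to show that $\varphi'\le0$.

In both models, $e^{\theta(x)}=a\bigl(1-b\prod_{j\le K}g_j(x_j)\bigr)$ on $[-1,1]^K$, where the $g_j$ are i.i.d.\ copies of a function $g$, independent of $(a,b)$. For \eqref{eq:kspin}, take $a=\cosh\beta J$, $b=-\tanh\beta J$ and $g(x)=x$. For \eqref{eq:ksat}, take $a=1$, $b=1-e^{-\beta}$ and $g_j(x)=(1+J_jx)/2$. In both cases $|g|\le1$, $\E b^n\ge0$ and $\sum_n\E|b|^n/n<\infty$.

Differentiate in the three Poisson means and expand the logarithms. The terms $\E\log a$ cancel, and
\[
 \varphi'(t)=-\lambda\sum_{n\ge1}\frac{\E b^n}n\,
    \E\bigl\la P_n^K-KP_nQ_n^{K-1}+(K-1)Q_n^K\bigr\ra_t.
\]
Here $\la\,\cdot\,\ra_t$ averages independent samples $(\sigma^\ell,\alpha^\ell)$ from the measure proportional to $v_\alpha e^{H_t}$, and
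\[
 P_n=\frac1N\sum_{i\le N}\E_g\prod_{\ell\le n}g(\sigma_i^\ell),\qquad
 Q_n=\E_{g,S}\prod_{\ell\le n}g(S^j_{\alpha^\ell}),
\]
with $\E_{g,S}$ averaging $g$ and a fresh array $S^j$. The function $x\mapsto x^K$ is convex on $\R$ for even $K$, and on $[0,\infty)$ for every $K$. In $K$-sat we have $P_n,Q_n\ge0$. So the expression inside the brackets is nonnegative in both models, and $\varphi'\le0$.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr. Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Phys. Rev. B} \textbf{68} (2003), 214403.

\bibitem{BC} V. Bapst and A. Coja-Oghlan. Harnessing the Bethe free energy. \emph{Random Structures Algorithms} \textbf{49} (2016), 694--741.

\bibitem{CCM} F. Camilli, P. Contucci and E. Mingione. Interpolation is all you need: mean-field spin-glasses beyond convexity. arXiv:2612.24240 (2026).

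\bibitem{CDP} P. Caputo, P. Dai Pra and G. Posta. Convex entropy decay via the Bochner--Bakry--Emery approach. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45} (2009), 734--753.

\bibitem{Chafai} D. Chafa\"\i. Binomial-Poisson entropic inequalities and the $M/M/\infty$ queue. \emph{ESAIM Probab. Stat.} \textbf{10} (2006), 317--339.

\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a. Information-theoretic thresholds from the cavity method. \emph{Adv. Math.} \textbf{333} (2018), 694--795.

\bibitem{Eldan} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Relat. Fields} \textbf{176} (2020), 737--755.

\bibitem{FL} S. Franz and M. Leone. Replica bounds for optimization problems and diluted spin systems. \emph{J. Statist. Phys.} \textbf{111} (2003), 535--564.

\bibitem{Guerra} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} \textbf{233} (2003), 1--12.

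\bibitem{HK} D. N. Hoover and H. J. Keisler. Adapted probability distributions. \emph{Trans. Amer. Math. Soc.} \textbf{286} (1984), 159--201.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press (2017).

\bibitem{MP} M. M\'ezard and G. Parisi. The Bethe lattice spin glass revisited. \emph{Eur. Phys. J. B} \textbf{20} (2001), 217--233.

\bibitem{Montanari} A. Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} \textbf{19} (2008), 385--403.

\bibitem{Mourrat} J.-C. Mourrat. Nonconvex interactions in mean-field spin glass models. \emph{Probab. Math. Phys.} \textbf{2} (2021), 281--339.

\bibitem{OAI} OpenAI. The M\'ezard--Parisi formula for diluted spin glasses. Preprint, \url{https://github.com/openai/math} (2026).

\bibitem{Spins} D. Panchenko. Spin glass models from the point of view of spin distributions. \emph{Ann. Probab.} \textbf{41} (2013), 1315--1361.

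\bibitem{Ultra} D. Panchenko. The Parisi ultrametricity conjecture. \emph{Ann. of Math.} \textbf{177} (2013), 383--393.

\bibitem{SKbook} D. Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, New York (2013).

\bibitem{rRSB} D. Panchenko. Structure of finite-RSB asymptotic Gibbs measures in the diluted spin glass models. \emph{J. Statist. Phys.} \textbf{162} (2016), 1--42.

\bibitem{PanGG} D. Panchenko. Ghirlanda--Guerra identities and cavity equations for diluted spin glass models. arXiv:2610.39542 (2026).

\bibitem{PanMP} D. Panchenko. The M\'ezard--Parisi formula. arXiv:2610.39545 (2026).

\bibitem{PanFdS} D. Panchenko. The M\'ezard--Parisi ansatz via the Franz--De Sanctis identities. arXiv:2612.20232 (2026).

\bibitem{PT} D. Panchenko and M. Talagrand. Bounds for diluted mean-fields spin glass models. \emph{Probab. Theory Relat. Fields} \textbf{130} (2004), 319--336.

\bibitem{Parisi79} G. Parisi. Infinite number of order parameters for spin-glasses. \emph{Phys. Rev. Lett.} \textbf{43} (1979), 1754--1756.

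\bibitem{Parisi80} G. Parisi. A sequence of approximated solutions to the S-K model for spin glasses. \emph{J. Phys. A} \textbf{13} (1980), L115--L121.

\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms} (2012), 373--387.

\bibitem{Ruelle} D. Ruelle. A mathematical reformulation of Derrida's REM and GREM. \emph{Comm. Math. Phys.} \textbf{108} (1987), 225--239.

\bibitem{SK} D. Sherrington and S. Kirkpatrick. Solvable model of a spin-glass. \emph{Phys. Rev. Lett.} \textbf{35} (1975), 1792--1796.

\bibitem{Talagrand} M. Talagrand. \emph{Mean Field Models for Spin Glasses}, Vols. I and II. Springer (2011).

\end{thebibliography}
\end{document}
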